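\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{factA}{Fact A}
\newtheorem*{factB}{Fact B}
\newtheorem*{factC}{Fact C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Circ}{\mathbb{S}}
\newcommand{\Sph}{\mathbb{P}^1\mathbb{C}}
\newcommand{\Sig}{\overline{\Sigma}}

\title[Veering triangulations and Cannon--Thurston tessellations]{A short proof of the correspondence between veering triangulations and Cannon--Thurston tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a hyperbolic surface bundle whose monodromy has all its singularities at punctures. Gu\'eritaud showed that its Cannon--Thurston map tiles the plane by disks, and that this tiling and the cusp link of Agol's veering triangulation determine each other. We give a short proof. Each tile is obtained by cutting the universal cover of the fiber along one straight segment, and both tessellations are read off from the same sorted lists of singularities.
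\end{abstract}

\maketitle

\section{Introduction}

When a hyperbolic $3$-manifold fibers over the circle, the circle at infinity of the fiber maps onto the sphere at infinity of the manifold. This is due to Cannon and Thurston \cite{CT} for closed fibers and to Bowditch \cite{Bow} for punctured ones. If all singularities of the monodromy are at punctures, the manifold also carries Agol's veering triangulation \cite{Agol}.

Seen from a cusp, each of these two structures gives a tessellation of the plane. For punctured torus bundles, Cannon and Dicks \cite{CD} described the first tessellation, and Dicks and Sakuma \cite{DS} matched it with the second. Gu\'eritaud \cite{Gu} established the correspondence in general, and his is the only proof in that generality known to us. Manning, Schleimer and Segerman \cite{MSS} have since built Cannon--Thurston maps for veering triangulations that need not come from a fibration, and shown that the map determines the triangulation.

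This paper gives a simpler proof of Gu\'eritaud's correspondence (Theorem~\ref{thm:dico}), including the two theorems of \cite{Gu} on which it rests (Theorems~\ref{thm:veering} and~\ref{thm:jordan}). No result of \cite{Gu} is assumed. Apart from textbook material, we use only Facts A, B and C below, which are also the starting point of that paper.

\subsection{Mapping tori and their foliations}
Let $S$ be an oriented surface of finite type with at least one puncture. Let $\varphi$ be an orientation-preserving pseudo-Anosov map of $S$, with mapping torus $M$. We assume throughout that the invariant foliations of $\varphi$ are singular only at the punctures.

\begin{factA}[Thurston; see \cite{FLP, Otal}]
The surface $S$ has a flat half-translation structure, with a cone angle in $\pi\ZZ_{>0}$ at each puncture, in which $\varphi$ is affine with linear part $\pm\mathrm{diag}(\alpha,\alpha^{-1})$ for some $\alpha>1$. The manifold $M$ has a complete hyperbolic metric of finite volume.
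\end{factA}

Let $\Sigma$ be the universal cover of $S$, and let $\overline S$ and $\Sig$ be the completions for the flat metric. The points of $\Sig\smallsetminus\Sigma$ are the \emph{singularities}; their cone angle is infinite. We fix one of them, $\Omega$, and put the corresponding parabolic point of $\pi_1M$ at $\infty\in\Sph=\partial_\infty\mathbb H^3$. A \emph{leaf} is a maximal horizontal or vertical line in $\Sigma$, so a leaf ends when it runs into a singularity. A \emph{rectangle} is an isometric copy in $\Sig$ of a closed Euclidean rectangle, with horizontal and vertical sides. It can contain singularities only in its boundary.

\subsection{Veering triangulations}
A sequence of diagonal exchanges leading from an ideal triangulation of $S$ to its image under $\varphi$ defines a \emph{layered} triangulation of $M$. Each exchange contributes a flattened tetrahedron, with angle $\pi$ along the old and new diagonals and angle $0$ along the four sides. The triangulation is \emph{veering} if its edges can be colored so that, when any tetrahedron is drawn with its old diagonal horizontal and its new diagonal vertical, the sides of positive slope are red and the other two are blue. This form of the definition comes from \cite{HRST}.

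\begin{factB}[{Agol \cite[Proposition 4.2]{Agol}}]
Exactly one of the layered triangulations of $M$ associated with $\varphi$ is veering.
\end{factB}

\begin{theorem}[\cite{Gu}]\label{thm:veering}
The universal cover of this triangulation has one tetrahedron for each maximal rectangle of $\Sig$, spanned by the four singularities on its sides, and these tetrahedra are glued along their common faces. The edges of angle $\pi$ join opposite sides of the rectangle. Edges of positive slope are red and edges of negative slope are blue.
\end{theorem}

The link of $\Omega$ is a triangulated plane $\Delta$. A vertex of $\Delta$ is an edge $\Omega p$ of the triangulation. It has a color, and a position in $\CC$, namely the parabolic point corresponding to $p$. The corner of angle $\pi$ in a triangle of $\Delta$ is its \emph{tip}, and the opposite side is its \emph{base}. The triangle is \emph{hinge} if the two diagonals of its tetrahedron differ in color. An edge of $\Delta$ is a \emph{ladderpole edge} if its ends have the same color, and a \emph{rung} otherwise. The ladderpole edges form disjoint lines, the \emph{ladderpoles}, which cut $\Delta$ into strips called \emph{ladders}. This structure, described in \cite{FG}, will be rederived in Section~\ref{sec:triangulation}.

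\subsection{The Cannon--Thurston tessellation and the correspondence}
A complete hyperbolic metric of finite area on $S$ compactifies $\Sigma$ to a closed disk $\Sigma\cup\Circ$, independently of the metric chosen. We identify the singularities with the parabolic points of the circle $\Circ$.

\begin{factC}[Bowditch \cite{Bow}]
The lift $\Sigma\to\mathbb H^3$ of the inclusion of the fiber extends to a continuous, $\pi_1S$-equivariant surjection $f:\Circ\to\Sph$. The relation $f(a)=f(b)$ is the equivalence relation generated by the pairs of endpoints of leaves.
\end{factC}

\begin{theorem}[\cite{Gu}]\label{thm:jordan}
The points of $f^{-1}(\infty)$ cut $\Circ\smallsetminus\{\Omega\}$ into consecutive closed arcs $I^i$, $i\in\ZZ$. There are Jordan curves $J_i$ through $\infty$, bounding closed topological half-planes $D_i\subset\CC$, such that:
\begin{enumerate}
\item the $D_i$ decrease with $i$, have empty intersection, and cover $\CC$;
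\item $J_i\cap J_j=\{\infty\}$ exactly when $|i-j|>1$;
\item the closure of $D_i\smallsetminus D_{i+1}$ in $\CC$ is a chain of closed disks $(\delta^i_s)_{s\in\ZZ}$, in which consecutive disks meet in one boundary point and all other pairs are disjoint;
\item along $I^i$ the map $f$ fills the disks $\delta^i_s$ in turn, and consecutive chains are filled in opposite directions.
\end{enumerate}
\end{theorem}

The $i$-th chain is called a \emph{furrow}. Furrows are colored alternately, so that $f$ changes color whenever it passes through $\infty$. The disks $\delta^i_s$ form the \emph{Cannon--Thurston tessellation}. Its vertices are the points of $\CC$ where two curves $J_i$ meet, and they cut these curves into edges. A disk has two \emph{gates}, where it touches its neighbors in the furrow. Any other vertex on its boundary is a \emph{spike} of that disk; a spike is counted as a pair (disk, vertex). An edge is \emph{in-furrow} if its ends are gates of the same furrow, and \emph{cross-furrow} otherwise.

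\begin{theorem}[\cite{Gu}]\label{thm:dico}
{\bf (1) Dictionary.} The vertices of the Cannon--Thurston tessellation are exactly the vertices of $\Delta$. There are natural bijections between furrows and ladderpoles, disks and ladderpole edges, spikes and rungs, in-furrow edges and non-hinge triangles, and cross-furrow edges and hinge triangles.

{\bf (2) Recipes.} There is a homeomorphism $\Delta\to\CC$, sending every vertex to its position, under which the two $1$-skeleta are related as follows.
\begin{itemize}
\item To get the Cannon--Thurston edges from $\Delta$, join the tip of each triangle to the tip of the triangle on the other side of its base, keeping any double edges.
\item To get the edges of $\Delta$ from the Cannon--Thurston tessellation, join each gate of each disk to all the vertices that follow it on the boundary, up to and including the other gate. Go clockwise in blue disks and counterclockwise in red ones. Then keep only one edge from each family of parallel edges.
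\end{itemize}
\end{theorem}

The last recipe depends on two conventions. A furrow has the color of its gates, and the plane is viewed from the side on which the triangles of $\Delta$ read \emph{tip, blue base vertex, red base vertex} in clockwise order. Reversing either convention exchanges the two senses of rotation.

\begin{remark}
From \cite{Gu} we borrow the maximal rectangles and their ordering by shape, the staircases, the curves $J_i$ (which go back to \cite{CD}), and the use of connectedness to recognize a side of a Jordan curve. The proof there also compares five relative positions of two squares, parametrizes $\Circ$ by flat geodesics, and works out case by case how each fiber of $f$ is distributed among the arcs $I^i$ and their subarcs. We need none of these steps.

The main shortcut is Proposition~\ref{prop:cut}: if a straight line cuts $\Circ$ into two arcs, then their images meet exactly in the images of its ends and of the leaves that cross it. This produces the half-planes $D_i$ and the disks $\delta^i_s$ at the same time. The second shortcut is to compute $\Delta$ first, as a family of sorted lists (Proposition~\ref{prop:ladder}). The layering, the dictionary and both recipes are then read from these lists.

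Calegari and Loukidou \cite{CL} study sphere-filling curves that send \emph{every} arc to a disk, and complementary arcs play a similar role in their work. Our map $f$ is not of that kind, since the image of $I^i$ is not a disk.
\end{remark}

\subsection*{Notation}
The leaves issuing from $\Omega$, in clockwise order, are $(\ell_i)_{i\in\ZZ}$, with $\ell_i$ vertical for even $i$. We write $\ell_i(t)$ for the point of $\ell_i$ at distance $t$ from $\Omega$, and $h_i(t)$ for the leaf perpendicular to $\ell_i$ at that point ($t>0$).

The space $\Sig$ is a simply connected Euclidean complex with finitely many shapes, whose links are lines or circles of length $2\pi$. It is therefore CAT(0) \cite[Chapter II.5]{BH}. So straight lines are geodesics, two of them cross at most once, and immersed rectangles are embedded. We also use the \emph{flat quadrilateral theorem} \cite[II.2.11]{BH}: if the angles of a geodesic quadrilateral in a CAT(0) space add up to at least $2\pi$, then they add up to exactly $2\pi$, and the quadrilateral bounds a convex Euclidean one.

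\subsection{Plan of the paper}
Section~\ref{sec:triangulation} computes $\Delta$ and deduces Theorem~\ref{thm:veering}. Section~\ref{sec:ends} contains the one fact about $\Circ$ that we need. Theorems~\ref{thm:jordan} and~\ref{thm:dico} are proved in Sections~\ref{sec:CT} and~\ref{sec:dico}, and Section~\ref{sec:picture} shows an example.

\section{The veering triangulation and its link}\label{sec:triangulation}

\subsection{Rectangles and staircases}
We begin with two standard observations. First, $\overline S$ has only finitely many saddle connections of bounded length. Hence \emph{no leaf joins two singularities}, since powers of $\varphi$ would make such a leaf arbitrarily short. Second, \emph{rectangles have bounded area}. Indeed a power of $\varphi$ preserves the area and brings the ratio of the sides into $[\alpha^{-1},\alpha]$, while the center of any rectangle is within $\operatorname{diam}\overline S$ of a singularity.

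So a side of a rectangle contains at most one singularity, and a side with none in its interior can be pushed outward until it acquires one. A rectangle is thus maximal exactly when each side has a singularity in its interior.

A \emph{face} is a triangle $F$ spanned by three of the singularities of a maximal rectangle. Each side of the bounding box of $F$ contains exactly one vertex. So one vertex is a corner of the box, and the other two are interior to the far sides. To enlarge the box one may push either side through that corner, but not both. Hence $F$ lies in exactly two maximal rectangles: a wide one $R^-(F)$, of the same height as the box, and a tall one $R^+(F)$, of the same width.

Let $P_i$ be the set of singularities $p$ such that $\Omega$ and $p$ are opposite corners of a rectangle with sides along $\ell_i$ and $\ell_{i+1}$. Call the lengths of these sides $t_i(p)$ and $t_{i+1}(p)$. Color $p$ by the slope of $[\Omega,p]$, so that $P_i$ is red for even $i$ and blue for odd~$i$.

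\begin{proposition}\label{prop:stair}
The set $P_i$ can be listed as $(p^i_s)_{s\in\ZZ}$ so that $t_i(p^i_s)$ decreases strictly from $+\infty$ to $0$, and $t_{i+1}(p^i_s)$ increases strictly from $0$ to $+\infty$.
\end{proposition}

\begin{proof}
The rectangle with diagonal $[\Omega,p]$ contains no third singularity, so $t_i$ and $t_{i+1}$ order $P_i$ strictly and in opposite ways. Pushing a short initial segment of $\ell_i$ along $\ell_{i+1}$ gives points of $P_i$ with $t_i$ arbitrarily small, and likewise for $t_{i+1}$. Finally, only finitely many points of $P_i$ have $t_i+t_{i+1}$ below a given bound.
\end{proof}

\subsection{Ladders}
Fix $i$ and sort $P_{i-1}\cup P_i$ by increasing $t_i$. There are no ties, because no leaf $h_i(t)$ joins two singularities. We get a list
\[
\dots,\ v_{n-1},\ v_n,\ v_{n+1},\ \dots
\]
in which both colors occur infinitely often in both directions. Let $w_n$ be the last term before $v_n$ whose color differs from that of $v_n$. We leave the index $i$ implicit.

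A maximal rectangle containing $\Omega$ \emph{straddles} exactly one $\ell_i$, meaning that $\ell_i$ enters its interior.

\begin{proposition}\label{prop:ladder}
The maximal rectangles containing $\Omega$ and straddling $\ell_i$ form a sequence $(R_n)_{n\in\ZZ}$. The pairs of singularities on opposite sides of $R_n$ are $\{\Omega,v_n\}$ and $\{v_{n-1},w_{n-1}\}$. The segments joining these pairs have slopes of opposite signs exactly when $v_{n}$ and $v_{n-1}$ differ in color.
\end{proposition}

\begin{proof}
Such a rectangle is obtained by pushing some segment $\ell_i([0,t])$ as far as possible to both sides. By Proposition~\ref{prop:stair}, it is stopped by the last red term and the last blue term with $t_i<t$. The result is maximal exactly when the side opposite $\Omega$ has a singularity in its interior, that is, when $t=t_i(v_n)$ for some $n$. The two stopping terms are then $v_{n-1}$ and $w_{n-1}$. They lie on opposite sides of $\ell_i$, and $t_i(w_{n-1})<t_i(v_{n-1})$. So the slope of $[w_{n-1},v_{n-1}]$ has the same sign as that of $[\Omega,v_{n-1}]$.
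\end{proof}

Let $\mathcal T$ be the complex with one tetrahedron for each maximal rectangle, glued along common faces. The rectangle $R_n$ contributes to the link of $\Omega$ in $\mathcal T$ the triangle
\[
\tau_n=v_n\,v_{n-1}\,w_{n-1},\qquad\text{with tip } v_n.
\]
Put $r_n=v_nw_n$. The sides of $\tau_n$ are its base $r_{n-1}$, the rung $r_n$, and the edge from $v_n$ to the preceding term of the same color. So the $\tau_n$, glued along the $r_n$, form a strip, the \emph{$i$-th ladder}. Its two boundary lines run through $P_{i-1}$ and $P_i$ in order. The link of $\Omega$ is the plane obtained by laying these strips side by side.

\subsection{Proof of Theorem~\ref{thm:veering}}
Let $m(R)$ be the height of a rectangle $R$ divided by its width. In the $i$-th ladder, $m(R_n)$ increases strictly from $0$ to $+\infty$ if $i$ is even, and decreases strictly from $+\infty$ to $0$ if $i$ is odd. The same holds at every singularity, and there are finitely many ladders modulo $\pi_1S$. So the values of $m$ on maximal rectangles form a closed discrete subset of $(0,+\infty)$. Given $\mu>0$ outside this set, call a face $F$ \emph{live} if
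\[
m(R^-(F))<\mu<m(R^+(F)).
\]

We claim that \emph{the live faces at $\Omega$ form a fan that covers each direction once.} These faces correspond to edges of the link, and each ladder has exactly one live rung. Let the live rungs of ladders $i$ and $i+1$ meet $P_i$ at $p^i_a$ and $p^i_b$. We may assume $i$ even, since exchanging the axes replaces $m$ by $1/m$. For the face $F_s=\Omega\,p^i_s\,p^i_{s+1}$, the rectangle $R^-(F_s)$ is the one with tip $p^i_s$ in ladder $i$, and $R^+(F_s)$ is the one with tip $p^i_{s+1}$ in ladder $i+1$. Therefore
\[
m(R^-(F_s))<\mu\iff s\geq a,\qquad\quad m(R^+(F_s))>\mu\iff s<b.
\]
Since $m(R^-(F_s))<m(R^+(F_s))$, every $s$ satisfies at least one of these conditions, so $a\leq b$. The live $F_s$ are those with $a\le s<b$, and they exactly fill the angle between the two live rungs. This proves the claim.

Glue the live faces along their common sides and divide by $\pi_1S$. By the claim, applied at every singularity, the result is a closed surface, its map to $\overline S$ is a local homeomorphism, and each puncture has one preimage. This map is thus a covering of degree one. So the live faces triangulate $\Sigma$.

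When $\mu$ increases past $m(R)$, the two faces with $R^+(F)=R$ are replaced by the two with $R^-(F)=R$. This is a diagonal exchange, whose new diagonal joins the top and bottom sides of $R$. Simultaneous exchanges involve distinct faces, so they commute. Since $\varphi$ multiplies $m$ by $\alpha^{-2}$, the complex $\mathcal T$ is the universal cover of a layered triangulation of $M$. In each $R$, the edges from bottom to right and from left to top have positive slope, and the other two sides of the quadrilateral have negative slope. So coloring by slope makes the triangulation veering, and Fact~B identifies it with Agol's. \qed

\section{Endpoints of leaves}\label{sec:ends}

The following fact is well known (see \cite{FSS} for a version for general veering triangulations). We include a proof.

\begin{proposition}\label{prop:ends}
A half-leaf of infinite length converges to a point of $\Circ$ that is not a singularity. Two disjoint such half-leaves have different limits.
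\end{proposition}

\begin{proof}
Take one of the triangulations of $\Sigma$ just built, and choose the hyperbolic metric on $S$ that makes it the Farey tessellation. The half-leaf crosses infinitely many edges, each once, so it converges to a point of $\Circ$. If that point were a vertex $p$, all but finitely many of these edges would end at $p$. This is impossible, because a straight ray subtends an angle at most $\pi$ at $p$ and the angles of the flat triangles are bounded below.

Two half-leaves with the same limit therefore cross the same edges from some point on. Develop their common sequence of flat triangles into the plane. The two rays stay a bounded distance apart, so they are parallel. If they are disjoint, they bound a flat half-strip, which contradicts the bound on areas of rectangles.
\end{proof}

So every leaf cuts the disk $\Sigma\cup\Circ$ in two, and distinct leaves can share an endpoint only at a singularity. As no leaf joins two singularities, Fact~C becomes:
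\begin{equation}\label{eq:fibers}
\parbox{0.84\textwidth}{\emph{Two distinct points of $\Circ$ have the same image under $f$ exactly when they are joined by one leaf, or by two leaves meeting at a singularity.}}
\end{equation}
We write $f(\ell)$ for the common image of the two ends of a leaf $\ell$.

Let $e_i$ be the far end of $\ell_i$. Then $f^{-1}(\infty)=\{\Omega\}\cup\{e_i\}_{i\in\ZZ}$. The $e_i$ occur in order, because the $\ell_i$ are disjoint. They tend to $\Omega$ as $i\to\pm\infty$, because the parabolic stabilizer of $\Omega$ in $\pi_1S$ shifts the index. The arcs of Theorem~\ref{thm:jordan} are thus $I^i=[e_i,e_{i+1}]$.

\section{The disks filled by the Cannon--Thurston map}\label{sec:CT}

\subsection{The curves $J_i$}
Define $J_i:[0,+\infty]\to\Sph$ by
\[
J_i(t)=f(h_i(t))\quad\text{for }0<t<+\infty,\qquad J_i(0)=J_i(+\infty)=\infty .
\]
The leaf $h_i(t)$ crosses $\ell_i$, so it does not issue from $\Omega$. Hence $J_i(t)\in\CC$ for $0<t<+\infty$.

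\begin{proposition}\label{prop:meet}
Let $(i,t)\neq(j,u)$, with $i\leq j$ and $t,u\in(0,+\infty)$. Then $J_i(t)=J_j(u)$ if and only if $j=i+1$ and $(t,u)=(t_i(p),t_{i+1}(p))$ for some $p\in P_i$. The common value is then $f(p)$.
\end{proposition}

\begin{proof}
If such a $p$ exists, both $h_i(t)$ and $h_j(u)$ end at $p$. Conversely, suppose $J_i(t)=J_j(u)$, and put $x=\ell_i(t)$, $y=\ell_j(u)$. By \eqref{eq:fibers}, either $h_i(t)$ and $h_j(u)$ are distinct leaves ending at a common singularity $p$, or they coincide. In the second case let $p$ be a point of this leaf between $x$ and $y$. Similarly, let $q=\Omega$ if $i\neq j$, and let $q$ be a point of $\ell_i$ between $x$ and $y$ if $i=j$. All four angles of the quadrilateral $qxpy$ are at least $\pi/2$. By the flat quadrilateral theorem they equal $\pi/2$, and $qxpy$ bounds a rectangle. So $q=\Omega$, $j=i+1$ and $p\in P_i$.
\end{proof}

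\begin{proposition}\label{prop:cont}
The map $J_i$ is continuous, and its image is a Jordan curve.
\end{proposition}

\begin{proof}
The leaf $h_i(t)$ crosses $\ell_i$ and misses $\ell_{i\pm1}$, which belong to its own foliation. So it has one end $a(t)$ interior to $I^i$ and one end $b(t)$ interior to $I^{i-1}$. Put $a(0)=e_{i+1}$, $b(0)=e_{i-1}$ and $a(+\infty)=b(+\infty)=e_i$, so that $J_i=f\circ a=f\circ b$. The leaves $h_i(t)$ are disjoint and, by Proposition~\ref{prop:meet}, have distinct images. Hence $a$ and $b$ are strictly monotone on $[0,+\infty]$.

Let $u_k\to t$ monotonically. Then $a(u_k)$ and $b(u_k)$ have limits $a^*$ and $b^*$, and $J_i(u_k)$ tends to $z=f(a^*)=f(b^*)$. We claim that $a^*=a(u)$ or $b^*=b(u)$ for some $u$. If $z=\infty$, then $a^*$ is $a(0)$ or $a(+\infty)$. Otherwise $\ell_i$ separates $a^*$ from $b^*$, and the one or two leaves joining them in \eqref{eq:fibers} avoid the ends of $\ell_i$. One of these leaves crosses $\ell_i$, so it is some $h_i(u)$, and it ends at $a^*$ or $b^*$. This proves the claim.

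Strict monotonicity forces $u=t$, so $z=J_i(t)$. Thus $J_i$ is continuous. It is injective on $[0,+\infty)$ by Proposition~\ref{prop:meet}.
\end{proof}

\subsection{Cutting along a straight line}

\begin{proposition}\label{prop:cut}
Let $c\subset\Sigma$ be a leaf, or a straight segment joining two singularities. Let $A$ and $B$ be the closed arcs into which its ends cut $\Circ$. Then $f(A)\cap f(B)$ equals
\[
K(c):=f(\text{ends of }c)\ \cup\ \{f(\ell) : \ell\text{ is a leaf crossing }c\}.
\]
If $K(c)$ is a Jordan curve, then $f(A)$ and $f(B)$ are the two closed disks it bounds.
\end{proposition}

\begin{proof}
A leaf that crosses $c$ does so once, so it has one end in $A$ and one in $B$. Conversely, a chain of leaves from $A$ to $B$ must cross $c$ or contain an end of $c$. The equality follows from \eqref{eq:fibers}.

Since $f$ is onto, $f(A)\smallsetminus K(c)$ and $f(B)\smallsetminus K(c)$ partition $\Sph\smallsetminus K(c)$ into two relatively closed sets. If $K(c)$ is a Jordan curve, they are its two complementary components, provided neither is empty. Now $\pi_1S$ acts minimally on $\Circ$, so finitely many translates of $A$ cover $\Circ$, and finitely many M\"obius images of $f(A)$ cover the sphere. Hence $f(A)$ is not contained in the nowhere dense set $K(c)$. The same goes for $f(B)$.
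\end{proof}

\subsection{Proof of Theorem~\ref{thm:jordan}}
Assertion (2) follows from Proposition~\ref{prop:meet}.

\emph{Cut along $\ell_i$.} By definition $K(\ell_i)$ is the curve $J_i$. Let $A_i$ be the arc $\{\Omega\}\cup\bigcup_{j\geq i}I^j$. By Proposition~\ref{prop:cut}, $D_i:=f(A_i)\smallsetminus\{\infty\}$ is a closed half-plane bounded by $J_i$. The compact arcs $A_i$ decrease, with intersection $\{\Omega\}$ and union $\Circ$. This gives~(1).

The segments $[\Omega,p^i_s]$ leave $\Omega$ in order between $\ell_i$ and $\ell_{i+1}$, so the points $p^i_s$ occur in order in $I^i$. As $s\to\pm\infty$, their images $J_i(t_i(p^i_s))$ tend to $\infty$, so the $p^i_s$ tend to the ends of $I^i$. The arcs $I^i_s\subset I^i$ from $p^i_s$ to $p^i_{s+1}$ therefore tile the interior of $I^i$. Put
\[
\delta^i_s:=f(I^i_s)\subset\CC .
\]

\emph{Cut along the segment $c$ from $p^i_s$ to $p^i_{s+1}$.} It lies in the bounding box of the face $\Omega\,p^i_s\,p^i_{s+1}$, a rectangle with sides along $\ell_i$ and $\ell_{i+1}$. So the leaves crossing $c$ are the $h_i(t)$ with $t_i(p^i_{s+1})<t<t_i(p^i_s)$, and the $h_{i+1}(u)$ with $t_{i+1}(p^i_s)<u<t_{i+1}(p^i_{s+1})$. Hence $K(c)$ consists of two arcs, which we direct by increasing parameter:
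\begin{equation}\label{eq:sides}
f(p^i_{s+1})\ \xrightarrow{\ \ J_i\ \ }\ f(p^i_s)\ \xrightarrow{\ J_{i+1}\ }\ f(p^i_{s+1}).
\end{equation}
By Proposition~\ref{prop:meet} they form a Jordan curve. By Proposition~\ref{prop:cut}, $\delta^i_s$ is a closed disk with boundary \eqref{eq:sides}, and its interior misses $f(\Circ\smallsetminus I^i_s)$.

Distinct disks thus meet only along their boundaries. Proposition~\ref{prop:meet} then shows that $\delta^i_{s-1}\cap\delta^i_s=\{f(p^i_s)\}$, and that other pairs of disks with the same $i$ are disjoint. The union $\bigcup_s\delta^i_s=f(I^i)\cap\CC$ is closed in $\CC$. It contains $D_i\smallsetminus D_{i+1}$, which in turn contains the interior of each $\delta^i_s$. This gives (3).

Finally, $f$ fills the $\delta^i_s$ in order of increasing $s$. By Proposition~\ref{prop:stair}, it moves along $J_i$ with increasing parameter in furrow $i-1$, and with decreasing parameter in furrow~$i$. This gives (4). \qed

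\section{Proof of Theorem~\ref{thm:dico}}\label{sec:dico}

\subsection{The dictionary}
By equivariance, $f(p)$ is the parabolic point corresponding to the singularity $p$. So by Proposition~\ref{prop:meet} both tessellations have the vertex set $f(\bigcup_iP_i)$. By \eqref{eq:fibers}, $f$ is injective on singularities, and we now write $p$ for $f(p)$.

The vertices on $J_i$, in order, are the terms $v_n$ of the $i$-th list. So the edges on $J_i$ are the arcs $\varepsilon_n$ from $v_{n-1}$ to $v_n$. Call the two arcs in \eqref{eq:sides} the \emph{sides} of $\delta^i_s$. The sides lying on $J_i$ are the arcs from a term of the list to the next term of the same color. Each $v_n$ is interior to exactly one of them, namely the one that starts at $w_n$, and so it gives exactly one spike. The objects in each row of the following table are therefore indexed by the same set.

\begin{center}
\renewcommand{\arraystretch}{1.2}
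\begin{tabular}{c|l|l}
Index & Cannon--Thurston tessellation & Link $\Delta$\\ \hline
$i$ & furrow $\bigcup_s\delta^i_s$ & ladderpole through $P_i$\\
$(i,s)$ & disk $\delta^i_s$ & ladderpole edge $p^i_sp^i_{s+1}$\\
$(i,n)$ & spike $v_n$, on the side starting at $w_n$ & rung $r_n=v_nw_n$\\
$(i,n)$ & edge $\varepsilon_n$ from $v_{n-1}$ to $v_n$ & triangle $\tau_n=v_nv_{n-1}w_{n-1}$
\end{tabular}
\end{center}

The edge $\varepsilon_n$ is cross-furrow exactly when $v_{n-1}$ and $v_n$ differ in color. By Proposition~\ref{prop:ladder}, this is also the condition for $\tau_n$ to be hinge. Part (1) is proved.

\subsection{The recipes}
Inside each disk, draw chords with disjoint interiors: one between the two gates, and one from the starting gate of each side to each spike on that side. By the table, these chords correspond bijectively to the edges of $\Delta$, with the same endpoints.

The chords cut a disk into pieces, one along each edge of its boundary. The corners of the piece along $\varepsilon_n$ are $v_{n-1}$, $v_n$ and the starting gate of the side containing $\varepsilon_n$. Now $\varepsilon_n$ lies on exactly two disks, one of each color, and their sides start at $v_{n-1}$ and at $w_{n-1}$. So the two pieces along $\varepsilon_n$ are a bigon and a triangle. Their union is a triangle with corners $v_n,v_{n-1},w_{n-1}$, bounded by the chords that correspond to the three edges of $\tau_n$.

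Send each edge of $\Delta$ to its chord, and each $\tau_n$ to this triangle. We get a continuous bijection from the plane $\Delta$ to $\CC$, which is a homeomorphism by invariance of domain. (In particular the Cannon--Thurston tessellation is locally finite.)

In this picture $\varepsilon_n$ runs inside $\tau_n$, between its tip $v_n$ and the tip $v_{n-1}$ of the triangle $\tau_{n-1}$ across its base. This is the first recipe.

For the second, note that the edge of $\tau_n$ from the tip to the blue base vertex lies in the blue disk, and the edge from the tip to the red base vertex lies in the red disk. With our orientation convention, a point arriving at the tip along $\varepsilon_n$ has the blue disk on its right and the red disk on its left. So the directed boundary \eqref{eq:sides} runs clockwise around blue disks and counterclockwise around red ones. The arcs added by the second recipe are thus exactly our chords, with the chord between the gates drawn twice. Every old edge $\varepsilon_n$ bounds a bigon with a chord, and no two chords have the same endpoints. Removing parallel copies leaves the $1$-skeleton of~$\Delta$. \qed

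\section{Illustration}\label{sec:picture}

Figure~\ref{fig:ladder} shows the construction of Section~\ref{sec:dico} for a list whose terms $v_0,\dots,v_6$ are red, blue, red, red, blue, blue, red. The color changes at $v_2$, $v_4$ and $v_6$, so $\tau_2,\tau_4,\tau_6$ are hinge, while $\tau_3,\tau_5$ are not. The blue disk with gates $v_1,v_4$ has the spikes $v_2,v_3$ on $J_i$, and it contains the corresponding rungs $v_1v_2$ and $v_1v_3$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.4,yscale=0.85]
\fill[blue!12] (0,0)--(3,1)--(3,5)--(0,6)--cycle;
\fill[red!15] (0,0)--(3,1)
 .. controls (1,1) .. (0,2)
 .. controls (1,2) .. (0,3)
 .. controls (2,2.67) .. (3,4)
 .. controls (2,4) .. (3,5)
 .. controls (1,4.67) .. (0,6)--cycle;
\draw (0,-0.4)--(0,6.4);
\draw (3,-0.4)--(3,6.4);
\draw (0,0)--(3,1) (3,1)--(0,2) (3,1)--(0,3)
      (0,3)--(3,4) (0,3)--(3,5) (3,5)--(0,6);
\draw[very thick] (3,1)
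 .. controls (1,1) .. (0,2)
 .. controls (1,2) .. (0,3)
 .. controls (2,2.67) .. (3,4)
 .. controls (2,4) .. (3,5)
 .. controls (1,4.67) .. (0,6);
\foreach \k in {0,2,3,6}
  {\node[circle,fill=red,inner sep=1.8pt,label=left:{$v_{\k}$}] at (0,\k) {};}
\foreach \k in {1,4,5}
  {\node[circle,fill=blue,inner sep=1.8pt,label=right:{$v_{\k}$}] at (3,\k) {};}
\end{tikzpicture}
\caption{Part of the $i$-th ladder (thin lines) and of the curve $J_i$ (thick line), which separates a red furrow from a blue one. Each triangle contains one edge of $J_i$.}
\label{fig:ladder}
\end{figure}

\end{document}
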